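\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Con}{\Psi_n}
\newcommand{\BT}{\mathcal{BT}_n}
\newcommand{\NC}{\mathcal{NC}_n}
\newcommand{\RF}{\mathcal{RF}_n}
\newcommand{\Conv}{\mathsf{Conv}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}

\begin{document}

\title{On the Non-Convexity of the Constructible Region\\ of Projected Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the constructible region $\Con$, which consists of the vectors $(\log|T_S|)_{\emptyset\ne S\subseteq[n]}$, where $T\subseteq\R^n$ is compact and $|T_S|$ is the volume of its projection onto the coordinates in $S$. Tan and Zeng stated that $\Con$ is not convex for $n\ge4$. Leader, Ran{\dj}elovi\'c and R\"aty found that argument to be incorrect, and proved the theorem by combining a description of the closed convex hull of $\Con$ with a stability version of the Loomis--Whitney inequality. We give a proof that needs neither ingredient. Inclusion--exclusion for two sets yields a nonlinear inequality between projected volumes, and this inequality fails at the midpoint of the vectors of the unit cube and of a union of two boxes. We also give a short proof, through Hall's theorem, of Tan and Zeng's two results on nonuniform-cover inequalities.
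\end{abstract}

\section{Introduction}

An \emph{object} is a compact set $T\subseteq\R^n$. For a nonempty $S\subseteq[n]=\{1,\dots,n\}$, write $\Span(S)$ for the coordinate subspace indexed by $S$, $T_S$ for the orthogonal projection of $T$ onto it, and $|T_S|$ for the $|S|$-dimensional Lebesgue measure of $T_S$. We shorten $T_{\{1,2\}}$ to $T_{12}$, and so on, and take logarithms to base $2$. The \emph{log-projection vector} $\pi(T)$ has the entries $\pi(T)_S=\log|T_S|$, and the \emph{constructible region} is
\[
\Con=\big\{\pi\in\R^{2^n-1}\ \big|\ \pi=\pi(T)\text{ for some object }T\subseteq\R^n\big\}.
\]
Tan and Zeng~\cite{TZ} began a systematic study of this region. We return to two questions from their work:
\begin{enumerate}
\item Is $\Con$ convex?
\item Which linear inequalities can hold on all of $\Con$?
\end{enumerate}

The background to both is a theorem of Bollob\'as and Thomason~\cite{BT}. If a family $\calA$ of subsets of $S$ contains each element of $S$ exactly $k$ times, then $\sum_{A\in\calA}\pi_A\ge k\pi_S$ for every $\pi\in\Con$. These \emph{uniform-cover inequalities} define a cone $\BT\supseteq\Con$. For $n\le3$ we have $\Con=\BT$ (see \cite[Appendix]{TZ}), so the first question concerns $n\ge4$.

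\subsection{Our Results}

Our main contribution is an elementary proof of the non-convexity theorem, with an explicit witness.

\begin{theorem}[Non-convexity of $\Con$]\label{thm:nonconvex}
Let $n\ge4$. Then $\Con$ is not convex. More precisely, the vectors $0$ and $\pi(K)$ are in $\Con$, where
\[
K=\Big(\big([0,5]\times[0,1]\times[0,5]\times[0,1]\big)\cup\big([0,1]\times[0,5]\times[0,1]\times[0,5]\big)\Big)\times[0,1]^{n-4},
\]
but their midpoint is not even in the closure of $\Con$.
\end{theorem}

Earlier arguments examine objects for which two uniform-cover inequalities are tight or nearly tight. We use instead one nonlinear inequality that holds for every object (Lemma~\ref{lm:ie}). The proof is in Section~\ref{sec:nonconvex}, and it relies on no other result.

The second question is phrased in terms of the following notions from~\cite{TZ}. Let $\calA$ and $\calB$ be finite families of nonempty subsets of $[n]$. Sets may be repeated, and are always counted with multiplicity. Let $\calA_i$ and $\calB_i$ be the subfamilies of sets that contain $i$.

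\begin{definition}[Nonuniform-cover (NC) inequalities]
The family $\calA$ \emph{covers} $\calB$ if, for each $i\in[n]$, some bijection $\calA_i\to\calB_i$ sends every set to a superset of itself. In that case
\begin{equation}\label{eq:NC}
\sum_{A\in\calA}\pi_A\ \ge\ \sum_{B\in\calB}\pi_B
\end{equation}
is called an \emph{NC inequality}. The cone defined by all NC inequalities is denoted by $\NC$.
\end{definition}

\begin{definition}[Rectangular flowers]
An array of real numbers $f=(f_{S,i})_{i\in S\subseteq[n]}$ is \emph{monotone} if $f_{A,i}\ge f_{B,i}$ whenever $i\in A\subseteq B$. Its \emph{rectangular flower} is the union, over all nonempty $S\subseteq[n]$, of the boxes $R_S=\prod_{i\in S}[0,2^{f_{S,i}}]\subseteq\Span(S)$. The set of log-projection vectors of rectangular flowers is denoted by $\RF$.
\end{definition}

In Section~\ref{sec:linear} we shorten the proofs of the next two theorems, both due to Tan and Zeng.

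\begin{theorem}\label{thm:linear}
Every homogeneous linear inequality with real coefficients that holds on $\Con$ is a nonnegative combination of NC inequalities.
\end{theorem}

\begin{theorem}\label{thm:flower}
The equality $\NC=\RF$ holds for every $n\ge1$. In particular, $\NC\subseteq\Con$.
\end{theorem}

As $\NC$ and $\BT$ are convex, the three theorems recover the chain of~\cite{TZ} for $n\ge4$:
\[
\RF=\NC\subsetneq\Con\subsetneq\Conv(\Con)\subseteq\BT.
\]

\subsection{Related Work}

The non-convexity of $\Con$ was first stated in~\cite{TZ}. The argument there uses the equality case of the uniform-cover inequalities to exclude a variant of a vector from~\cite{BT}. That vector lies on the boundary of $\BT$, however, so excluding it does not rule out a convex region that fails to be closed.

Leader, Ran{\dj}elovi\'c and R\"aty~\cite{LRR} pointed out that the argument is incorrect, and gave the only complete earlier proof that we know of \cite[Theorem~11]{LRR}. They first show that the closed convex hull of $\Con$ is $\BT$, which also strengthens Theorem~\ref{thm:linear}. They then show that a whole neighborhood of the boundary vector misses $\Con$. This second step uses the stability theorem of Ellis, Friedgut, Kindler and Yehudayoff~\cite{EFKY} for the Loomis--Whitney inequality~\cite{LW}, which is proved by information-theoretic methods. Their argument also shows that the closure of $\Con$ is not convex and that $\Con$ is not a cone.

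Our proof keeps the choice of the two overlapping triples $\{1,2,3\}$ and $\{2,3,4\}$ from these papers. The object $K$ is one of the \emph{skeletons} of \cite[Section~4.1]{TZ}, where it serves to refute a linear inequality. We have not found Lemma~\ref{lm:ie}, or its use for non-convexity, in the literature.

Section~\ref{sec:linear} stays closer to~\cite{TZ}. The linear description of flowers comes from there, and so does the idea of testing an inequality on flowers with two side lengths. Our change is to pass to integer coefficients at the start. Hall's theorem then replaces their fractional inequalities, flow network and rational approximation.

\section{Proof of Theorem~\ref{thm:nonconvex}: Non-Convexity of $\Con$}
\label{sec:nonconvex}

We begin with the inequality.

\begin{lemma}\label{lm:ie}
Every object $T\subseteq\R^n$, $n\ge4$, satisfies
\[
|T_{123}|\,|T_4|+|T_1|\,|T_{234}|\ \le\ |T_1|\,|T_{23}|\,|T_4|+|T_{12}|\,|T_{34}|.
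\]
\end{lemma}

\begin{proof}
Consider the compact sets $X=T_{123}\times T_4$ and $Y=T_1\times T_{234}$ in $\R^4$. Both lie in $T_1\times T_{23}\times T_4$. A point of $X$ has $(x_1,x_2)\in T_{12}$, and a point of $Y$ has $(x_3,x_4)\in T_{34}$. Hence
\[
X\cup Y\subseteq T_1\times T_{23}\times T_4
\qquad\text{and}\qquad
X\cap Y\subseteq T_{12}\times T_{34}.
\]
The lemma follows from $|X|+|Y|=|X\cup Y|+|X\cap Y|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonconvex}]
By Lemma~\ref{lm:ie} and continuity, every $\pi$ in the closure of $\Con$ satisfies
\begin{equation}\label{eq:exp}
2^{\pi_{123}+\pi_4}+2^{\pi_1+\pi_{234}}\ \le\ 2^{\pi_1+\pi_{23}+\pi_4}+2^{\pi_{12}+\pi_{34}}.
\end{equation}
The unit cube gives $0\in\Con$. The object $K$ contains the unit cube, so $\pi(K)$ has finite entries and lies in $\Con$. In each projection, the two boxes of $K$ overlap in a unit cube, and therefore
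\[
|K_1|=|K_4|=5,\qquad
|K_{12}|=|K_{23}|=|K_{34}|=5+5-1=9,\qquad
|K_{123}|=|K_{234}|=25+5-1=29.
\]
At the midpoint $\pi=\frac12\pi(K)$ we have $2^{\pi_S}=\sqrt{|K_S|}$, so \eqref{eq:exp} would read
\[
2\sqrt{145}\ \le\ \sqrt{5\cdot9\cdot5}+\sqrt{9\cdot9}\ =\ 24.
\]
This is false, because $145>144$.
\end{proof}

\section{Proof of Theorem~\ref{thm:linear} and Theorem~\ref{thm:flower}}
\label{sec:linear}

Call a cone \emph{rational} if it is defined by finitely many homogeneous linear inequalities with integer coefficients. We use three classical facts; see~\cite{Sch} for the first two and~\cite{Hall} for the third.
\begin{itemize}
\item \emph{Fourier--Motzkin elimination.} The image of a rational cone under an integer matrix is a rational cone.
\item \emph{Farkas' lemma.} A homogeneous linear inequality implied by finitely many others is a nonnegative combination of them.
\item \emph{Hall's theorem.} A finite bipartite graph has a matching that saturates one side if every subset $\calC$ of that side has at least $|\calC|$ neighbors.
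\end{itemize}

Let $T$ be the flower of a monotone array $f$. The projection of $R_S$ onto $\Span(A)$ has measure zero if $A\not\subseteq S$, and by monotonicity it lies in $R_A$ if $A\subseteq S$. Thus $|T_A|=|R_A|$, that is,
\begin{equation}\label{eq:flower}
\pi(T)_A=\sum_{i\in A}f_{A,i}.
\end{equation}
The monotone arrays form a rational cone, so $\RF$ is a rational cone as well.

\begin{lemma}\label{lm:hall}
For any finite families $\calA$ and $\calB$ of nonempty subsets of $[n]$, inequality \eqref{eq:NC} holds on $\RF$ if and only if $\calA$ covers $\calB$.
\end{lemma}

\begin{proof}
By \eqref{eq:flower}, the inequality holds on $\RF$ exactly when every monotone $f$ satisfies
\begin{equation}\label{eq:split}
\sum_{i=1}^n\sum_{A\in\calA_i}f_{A,i}\ \ge\ \sum_{i=1}^n\sum_{B\in\calB_i}f_{B,i}.
\end{equation}
If $\calA$ covers $\calB$, the bijections prove \eqref{eq:split} term by term.

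Conversely, assume \eqref{eq:split}. Fix $i$, and use arrays with $f_{S,j}=0$ for all $j\ne i$. Taking $f_{S,i}=-1$ for all $S\ni i$ gives $|\calA_i|\le|\calB_i|$. Next, for a subfamily $\calC$ of $\calB_i$, take $f_{S,i}=1$ if $S$ is contained in a member of $\calC$, and $f_{S,i}=0$ otherwise. This array is monotone, and \eqref{eq:split} shows that at least $|\calC|$ members of $\calA_i$ are contained in members of $\calC$. By Hall's theorem, some injection $\calB_i\to\calA_i$ sends every set to a subset of itself. It is a bijection since $|\calA_i|\le|\calB_i|$, and its inverse is the required map.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:linear} and~\ref{thm:flower}]
Choose a finite system of homogeneous inequalities with integer coefficients that defines $\RF$. Each of them takes the form \eqref{eq:NC} once we move negative terms across and repeat sets according to their coefficients. By Lemma~\ref{lm:hall}, each is an NC inequality, so $\NC\subseteq\RF$. The same lemma gives $\RF\subseteq\NC$. Flowers are objects, so $\RF\subseteq\Con$, and Theorem~\ref{thm:flower} follows.

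An inequality that holds on $\Con$ holds on $\RF$. By Farkas' lemma it is a nonnegative combination of the NC inequalities in our finite system. This proves Theorem~\ref{thm:linear}.
\end{proof}

\section{Final Remarks}

Lemma~\ref{lm:ie} explains the choice of $K$. Suppose that $\pi\in\Con$, and that $\lambda\pi\in\Con$ for arbitrarily small $\lambda>0$. Apply \eqref{eq:exp} to $\lambda\pi$. Both sides equal $2$ at $\lambda=0$, and comparing their derivatives there gives
\[
\pi_{123}+\pi_{234}\ \le\ \pi_{12}+\pi_{23}+\pi_{34}.
\]
This is the NC inequality that Tan and Zeng refuted with skeletons; for $K$ it fails because $29^2>9^3$. So every constructible vector that violates it is a witness to non-convexity, and the side length $5$ is chosen so that $\lambda=\frac12$ already works.

The lemma also disposes of the boundary vector used in~\cite{LRR}, which has $v_1=v_2=v_3=v_4=v_{123}=v_{234}=1$, $v_{13}=v_{24}=2$, and all other entries $0$. At this vector \eqref{eq:exp} would read $8\le5$. Hence a neighborhood of $v$ misses $\Con$, with no appeal to equality cases or stability.

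Finally, the proof of Lemma~\ref{lm:ie} applies unchanged to finite sets with counting measure. It therefore gives a nonlinear necessary condition for the database problem that motivated~\cite{TZ}, in which one seeks a relation whose projections have prescribed cardinalities.

\end{document}
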